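\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Martingales on a box]{Martingales on a box and sharp bounds for Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
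Ba\~nuelos and Os\k{e}kowski \cite{BO} bounded the $L^p$-norm of a real, even, homogeneous Fourier multiplier on $\R^d$ from below by the best constant for a class of martingale transforms. We prove their theorem directly, by slicing a box and applying Plancherel's theorem. The proof needs no transference theorem, no reduction to dyadic martingales and no smoothness of the symbol.
\end{abstract}

\maketitle

\section{Introduction}

Inequalities for martingale transforms give upper bounds for many Fourier multipliers. Geiss, Montgomery-Smith and Saksman \cite{GMSS}, building on work of Bourgain \cite{Bou}, found that for even symbols they also give sharp lower bounds. Ba\~nuelos and Os\k{e}kowski \cite{BO} extended this to non-symmetric transforms, and so identified the norms of all real combinations of second order Riesz transforms. This note gives a short and self-contained proof of their lower bound.

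Let $f=(f_n)_{n\geq0}$ be a real martingale with respect to a filtration $(\F_n)_{n\geq 0}$, and write $df_0=f_0$ and $df_k=f_k-f_{k-1}$ for $k\geq1$. A sequence $v=(v_k)_{k\geq0}$ is predictable if each $v_k$ is $\F_{(k-1)\vee0}$-measurable. The transform of $f$ by $v$ is $g_n=\sum_{k=0}^nv_k\,df_k$. We put $\|f\|_p=\sup_n\|f_n\|_p$.

\begin{dfn}\label{defC}
For $1<p<\infty$ and real $b\leq B$, let $C_{p,b,B}$ be the best constant in the inequality $\|g\|_p\leq C\|f\|_p$, where $f$ ranges over all real martingales and $g$ over the transforms of $f$ by predictable sequences with values in $[b,B]$.
\end{dfn}

Burkholder \cite{Bur} proved that $C_{p,-1,1}=\max\{p-1,1/(p-1)\}$, and Choi \cite{C} determined $c_p=C_{p,0,1}$.

For a bounded measurable function $m$ on $\R^d\setminus\{0\}$, define $T_m$ on $L^2(\R^d)$ by $\widehat{T_mu}=m\widehat u$, where $\widehat u(\xi)=\int e^{-i\langle\xi,x\rangle}u(x)\dd x$. Let $\|T_m\|_p\in[0,\infty]$ be its norm on $L^p(\R^d)$. Our symbols will be real and even, so $T_m$ preserves real functions and has the same norm over real and complex scalars. To be even and homogeneous of order $0$ means that
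\begin{equation}\label{hom}
m(s\xi)=m(\xi)\qquad\text{for all real }s\neq0.
\end{equation}
Recall that $\xi$ is a Lebesgue point of $m$ if $r^{-d}\int_{|\eta|<r}|m(\xi+\eta)-m(\xi)|\dd\eta\to0$ as $r\to0$. Every point of continuity is a Lebesgue point, and so is almost every point.

\begin{theorem}\label{main}
Let $d\geq2$ and $1<p<\infty$, and let $m$ be a bounded, measurable, real function satisfying \eqref{hom}. Let $e_1,\ldots,e_d$ be any basis of $\R^d$ consisting of Lebesgue points of $m$, and put $b=\min_jm(e_j)$ and $B=\max_jm(e_j)$. Then
\begin{equation}\label{mainin}
\|T_m\|_p\geq C_{p,b,B}.
\end{equation}
Consequently, for every such $m$,
\begin{equation}\label{ess}
\|T_m\|_p\geq C_{p,\,\essinf m,\,\esssup m}.
\end{equation}
\end{theorem}

Taking orthonormal bases gives both assertions of \cite[Theorem 1.4]{BO}. Regularity of $m$ is left implicit in the statement there, and the proof is written for smooth symbols. Some condition on the values $m(e_j)$ is necessary, because $T_m$ ignores null sets: the indicator of a coordinate axis gives $T_m=0$. By \eqref{ess}, it is enough that these values lie between the essential bounds of $m$. For continuous symbols, \eqref{ess} is contained in the work of Yaroslavtsev \cite{Y}, who also treats complex symbols and Banach spaces.

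The proof in \cite{BO} rests on four earlier results. These are Maurey's reduction to Paley--Walsh martingales \cite{Mau}, Burkholder's reduction to deterministic transforming sequences, de Leeuw's transference from $\R^d$ to the torus \cite{L}, and the extension \cite[Lemma 3.3]{GMSS} of Bourgain's transference to products of tori. Transference is also the method of Castro and Hyt\"onen \cite{CH}, and Bourgain's separation of frequencies on the torus is used in recent work of Domelevo and Petermichl \cite{DP}. For second order Riesz transforms there is another route, due to Boros, Sz\'ekelyhidi and Volberg \cite{BSV}; see also \cite{BO2}. It uses a lemma from convex integration to realize a laminate, approximately, as the distribution of a Hessian.

We use none of these results. Given a finite martingale $f$ and its transform $g$, we slice a box to obtain step functions $F$ and $G$ that have exactly the distributions of $f_N$ and $g_N$ and satisfy $\|T_mF-G\|_2<\e$. Since the distributions do not depend on $\e$, an error that is small in $L^2$ is enough for every $p$. Thus the only Fourier analysis required is one application of Plancherel's theorem, to the indicator of a box.

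The two underlying ideas are old. The pattern of slices is that of a laminate, which makes \cite{BSV} the closest earlier construction, and the freezing of a symbol at high frequency lies behind both \cite{L} and \cite{Bou}. What we gain by combining them in $L^2$ is that no torus, potential or cut-off function is needed. Lemma \ref{osc} below is also close to saying that $T_m-m(e_j)I$ is a narrow operator in the sense of Plichko and Popov \cite{PP}.

The principal application in \cite{BO} concerns the Riesz transforms $R_j$, whose symbols are $-i\xi_j/|\xi|$.

\begin{theorem}[{\cite[Theorem 1.5]{BO}}]\label{Riesz}
Let $d\geq2$, and let $\A=(a_{ij})$ be a real symmetric $d\times d$ matrix with smallest eigenvalue $b$ and largest eigenvalue $B$. Then
\[
\Big\|\sum_{i,j=1}^da_{ij}R_iR_j\Big\|_p=C_{p,b,B},\qquad1<p<\infty.
\]
\end{theorem}

Up to sign, the symbol here is $\langle\A\xi,\xi\rangle/|\xi|^2$, so the lower bound is \eqref{mainin} for a basis of eigenvectors. In \cite{BO} the upper bound comes from a continuous-time martingale inequality, which we neither use nor reprove. We obtain it from Definition \ref{defC} and a random walk.

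Theorem \ref{main} is proved in \S2. The upper bound in Theorem \ref{Riesz}, which is independent of \S2, is proved in \S3.

\section{Proof of Theorem \ref{main}}

We may assume that $\|T_m\|_p<\infty$. To prove \eqref{mainin} we must show that
\begin{equation}\label{goal}
\|g_N\|_p\leq\|T_m\|_p\|f_N\|_p
\end{equation}
whenever $f_N\in L^p$ and $g$ is the transform of $f$ by a predictable sequence $v$ with values in $[b,B]$.

\bigskip

\emph{Step 1. It is enough to consider $f_0=0$, $\F_N$ finite and $v_k\in\{b,B\}$.}
Let $\rho$ be a symmetric random sign independent of $\F_N$. The sequence $0,\rho f_0,\ldots,\rho f_N$ is a martingale for the filtration $\F_0,\sigma(\F_0,\rho),\ldots,\sigma(\F_N,\rho)$. Multiplying its successive increments by $v_0,\ldots,v_N$ gives the transform $0,\rho g_0,\ldots,\rho g_N$. So we may assume that $f_0=0$.

Next, choose simple $\F_k$-measurable variables $s_k$ with $\|s_k-f_k\|_p<\delta$, and simple predictable $v_k'$ with values in $[b,B]$ and $|v_k'-v_k|<\delta$. Let $\G_k\subset\F_k$ be the finite $\sigma$-field generated by the $s_i$ with $i\leq k$ and the $v_i'$ with $i\leq k+1$. Then $v'$ is predictable for $(\G_k)$, and the martingale $f_k'=\E(f_N|\G_k)=\E(f_k|\G_k)$ satisfies $f_0'=0$ and
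\[
\|f_k'-f_k\|_p\leq\|\E(f_k-s_k|\G_k)\|_p+\|s_k-f_k\|_p<2\delta.
\]
Hence \eqref{goal} for $(f',v')$ gives \eqref{goal} for $(f,v)$ as $\delta\to0$. So we may assume that $\F_N$ is finite, and we discard its null atoms.

Now $v$ is a finite list of numbers in $[b,B]$, one for each $k$ and each atom of $\F_{k-1}$. The norm $\|g_N\|_p$ is a convex function of this list, so it is largest at a list with all entries in $\{b,B\}$.

\bigskip

\emph{Step 2. Approximate eigenfunctions on a box.}
By a box we mean a set
\[
R=\{x\in\R^d:\ a_i\leq\langle x,e_i\rangle<a_i+\ell_i,\ \ i=1,\ldots,d\},\qquad \ell_i>0.
\]
Its $j$-th coordinate $t_j(x)=(\langle x,e_j\rangle-a_j)/\ell_j$ is uniformly distributed in $[0,1)$ when $x$ is uniformly distributed in $R$.

\begin{lemma}\label{osc}
Fix a box $R$ and an index $j$. Let $h\in L^2(0,1)$ have mean zero, extend it with period $1$, and put $h_n(x)=\one_R(x)\,h(nt_j(x))$. Then
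\[
\|T_mh_n-m(e_j)h_n\|_2\to0\qquad\text{as }n\to\infty.
\]
\end{lemma}

\begin{proof}
For every integer $n\geq1$ we have $\|h_n\|_2^2=|R|\int_0^1|h|^2$. As $T_m$ is bounded on $L^2$, it suffices by linearity and density to take $h(t)=e^{2\pi ikt}$ with $k\neq0$. Then $h_n(x)$ is a unimodular constant times $e^{is\langle x,e_j\rangle}\one_R(x)$, where $s=2\pi kn/\ell_j$. By \eqref{hom}, $m(se_j+\eta)=m(e_j+\eta/s)$, so Plancherel's theorem gives
\[
\|T_mh_n-m(e_j)h_n\|_2^2=(2\pi)^{-d}\int_{\R^d}|m(e_j+\eta/s)-m(e_j)|^2\,|\widehat{\one_R}(\eta)|^2\dd\eta.
\]
The first factor of the integrand is bounded. Since $e_j$ is a Lebesgue point, this factor tends to $0$ in measure on every ball as $|s|\to\infty$. The second factor is integrable, and dominated convergence finishes the proof.
\end{proof}

\bigskip

\emph{Step 3. Copying the martingale onto a box.}
Fix $\e>0$ and a box $Q$ of volume $1$. For $k=0,\ldots,N$ we construct a partition $\calP_k$ of $Q$ into finitely many boxes, each labelled by an atom of $\F_k$, such that
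\begin{equation}\label{vol}
\text{the boxes with label $A$ have total volume $\Pro(A)$.}
\end{equation}
An $\F_k$-measurable variable $\phi$ then has a \emph{copy} $\widetilde\phi$ on $\R^d$, equal to $\phi(A)$ on the boxes labelled $A$ and to $0$ outside $Q$. By \eqref{vol}, its distribution on $Q$ is that of $\phi$.

For $\calP_0$, cut $Q$ into parallel slices, one of the right volume for each atom of $\F_0$. Suppose that $\calP_{k-1}$ has been constructed, and let $R\in\calP_{k-1}$ have label $A$. On $A$ the variable $v_k$ is a constant, $b$ or $B$, and so it equals $m(e_j)$ for some $j$. Let $A_1,\ldots,A_M$ be the atoms of $\F_k$ contained in $A$. Split $[0,1)$ into half-open intervals $J_i$ of lengths $\Pro(A_i|A)$, and put $h=df_k(A_i)$ on $J_i$. The martingale property says that $h$ has mean zero. By Lemma \ref{osc} we can choose $n$, depending on $R$, so that
\begin{equation}\label{err}
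\|T_mh_n-m(e_j)h_n\|_2<\frac{\e}{N\cdot\#\calP_{k-1}}.
\end{equation}
The points $x\in R$ for which the fractional part of $nt_j(x)$ lies in $J_i$ form $n$ boxes, of total volume $|R|\,\Pro(A_i|A)$. Give these boxes the label $A_i$.

Doing this for every $R\in\calP_{k-1}$ defines $\calP_k$, and \eqref{vol} holds because $\Pro(A)\Pro(A_i|A)=\Pro(A_i)$. Since $A_i\subset A$, the copies of $\F_{k-1}$-measurable variables are unchanged. By construction,
\[
\one_R\,\widetilde{df_k}=h_n\qquad\text{and}\qquad\one_R\,\widetilde{dg_k}=m(e_j)h_n.
\]
Summing \eqref{err} over $R\in\calP_{k-1}$ and $k=1,\ldots,N$, we see that $F=\widetilde{f_N}$ and $G=\widetilde{g_N}$ satisfy
\begin{equation}\label{close}
\|T_mF-G\|_2<\e.
\end{equation}

\bigskip

\emph{Step 4. Conclusion.}
Let $H=|G|^{p-1}\sgn G$. The functions $F$ and $G$ vanish outside $Q$, and on $Q$ they have the distributions of $f_N$ and $g_N$. Therefore H\"older's inequality and \eqref{close} give
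\begin{align*}
\|g_N\|_p^p=\int GH&=\int(T_mF)H+\int(G-T_mF)H\\
&\leq\|T_m\|_p\|f_N\|_p\|g_N\|_p^{p-1}+\e\,\big\||g_N|^{p-1}\big\|_2.
\end{align*}
The last norm is finite and independent of $\e$. Letting $\e\to0$ proves \eqref{goal}, and hence \eqref{mainin}.

To deduce \eqref{ess}, let $v$ take values in $[\essinf m,\esssup m]$, and fix $\delta>0$. Almost every point is a Lebesgue point and $d\geq2$, so there is a basis of Lebesgue points with $b<\essinf m+\delta$ and $B>\esssup m-\delta$. Truncating $v$ to $[b,B]$ changes $g_N$ by at most $\delta\sum_{k\leq N}\|df_k\|_p$ in $L^p$. Apply \eqref{goal} to the truncated sequence and let $\delta\to0$. \qed

\section{The upper bound in Theorem \ref{Riesz}}

The following argument is a discrete-time version of the stochastic representations in \cite{BMH} and \cite{BB}. Its projection is modelled on Rota's dilation, as used in \cite[Chapter IV]{St}. Call a function $\Psi\geq0$ on $\R^d$ a \emph{symmetric exponent} if $e^{-t\Psi}$ is the characteristic function of a random vector for every $t>0$.

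\begin{proposition}\label{upper}
Let $\Psi_1,\Psi_2$ be symmetric exponents with $\Psi_1+\Psi_2>0$ almost everywhere, let $b\leq B$, and put
\[
m=\frac{b\Psi_1+B\Psi_2}{\Psi_1+\Psi_2}.
\]
Then $\|T_m\|_p\leq C_{p,b,B}$ for $1<p<\infty$.
\end{proposition}

This gives the upper bound in Theorem \ref{Riesz}. The case $b=B$ is trivial. If $b<B$, take the nonnegative quadratic forms
\[
\Psi_1(\xi)=B|\xi|^2-\langle\A\xi,\xi\rangle,\qquad\Psi_2(\xi)=\langle\A\xi,\xi\rangle-b|\xi|^2.
\]
They are exponents of Gaussian vectors, and the resulting symbol is $\langle\A\xi,\xi\rangle/|\xi|^2$.

\begin{proof}[Proof of Proposition \ref{upper}]
Fix $N\geq1$, and put $t=N^{-1/2}$, $\alpha=e^{-t\Psi_1}$ and $\beta=e^{-t\Psi_2}$. For even $k$ set $v_k=b$ and $\phi_k=\alpha^{1/2}$, and for odd $k$ set $v_k=B$ and $\phi_k=\beta^{1/2}$. Let $Z_1,\ldots,Z_{2N}$ be independent random vectors with characteristic functions $\phi_1,\ldots,\phi_{2N}$, and write $S_k=Z_1+\cdots+Z_k$ and $S=S_{2N}$.

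Let $u$ be a real Schwartz function, and put $u_k(y)=\E\,u(y+S-S_k)$. For each $x\in\R^d$, the sequence $f_k(x)=u_k(x+S_k)$, $0\leq k\leq2N$, is a martingale ending at $u(x+S)$. Let $g(x)=\sum_{k=0}^{2N}v_k\,df_k(x)$. Evaluate this random function at the random point $y-S$, and define
\[
K_Nu(y)=\E\,g(y-S).
\]
By Jensen's inequality, translation invariance of Lebesgue measure and Definition \ref{defC},
\begin{equation}\label{K}
\|K_Nu\|_p^p\leq\E\int|g(y-S)|^p\dd y=\int\E|g(x)|^p\dd x\leq C_{p,b,B}^p\|u\|_p^p.
\end{equation}

The function $\E f_k(y-S)=\E\,u_k(y-(S-S_k))$ of $y$ has Fourier transform $\pi_k\widehat u$, where $\pi_k=\prod_{k<l\leq2N}\phi_l^2$. Hence $K_N$ is the multiplier with symbol
\[
m_N=v_0\pi_0+\sum_{k=1}^{2N}v_k(\pi_k-\pi_{k-1}).
\]
Since $0\leq\pi_0\leq\cdots\leq\pi_{2N}=1$, this symbol takes values in $[b,B]$. Moreover, $\pi_{2N-2i}=(\alpha\beta)^i$ and $\pi_{2N-2i-1}=\alpha(\alpha\beta)^i$. Summing the geometric series gives
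\[
m_N=b(\alpha\beta)^N+\frac{b(1-\alpha)+B\alpha(1-\beta)}{1-\alpha\beta}\,\big(1-(\alpha\beta)^N\big)
\]
wherever $\Psi_1+\Psi_2>0$. At such points, as $N\to\infty$, we have $(\alpha\beta)^N=e^{-\sqrt N(\Psi_1+\Psi_2)}\to0$, and the fraction tends to $m$. Thus $K_Nu\to T_mu$ in $L^2$, and almost everywhere along a subsequence. Fatou's lemma and \eqref{K} give $\|T_mu\|_p\leq C_{p,b,B}\|u\|_p$, and the claim follows by density.
\end{proof}

\begin{remark}
Proposition \ref{upper} also contains the bound \cite[Theorem 1.7]{BO} for L\'evy multipliers. Let $\nu$ be a L\'evy measure on $\R^d$ and $\mu$ a finite measure on the unit sphere. For bounded real functions $\varphi$ and $\psi$, write
\[
\Psi[\varphi,\psi](\xi)=\int(1-\cos\langle\xi,x\rangle)\varphi(x)\dd\nu(x)+\frac12\int\langle\xi,\theta\rangle^2\psi(\theta)\dd\mu(\theta).
\]
The symbols in question are $\Psi[\varphi,\psi]/\Psi[1,1]$, where $\varphi$ and $\psi$ take values in $[b,B]$ and $b<B$. By the L\'evy--Khintchine formula, $\Psi_1=\Psi[B-\varphi,B-\psi]$ and $\Psi_2=\Psi[\varphi-b,\psi-b]$ are symmetric exponents. Finally,
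\[
\Psi_1+\Psi_2=(B-b)\Psi[1,1],\qquad b\Psi_1+B\Psi_2=(B-b)\Psi[\varphi,\psi].
\]
\end{remark}

\end{document}
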